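\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{natbib}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hol}{\mathbb{H}_d(\vec\beta,L)}

\begin{document}
\title{A short proof of the oracle inequality for adaptive wavelet regression with errors in variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chichignoud, Hoang, Pham Ngoc and Rivoirard proved a pointwise oracle inequality for a wavelet
estimator in multivariate regression with noisy covariates. We give a short proof that relies on no
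concentration theorem. Its probabilistic content is one exponential moment, computed from Taylor's
formula and the inequality $\sigma\sqrt v\ge\min(\sigma^2,v)$. The empirical variance is never
shown to be close to the true one, and the Gaussian errors are never truncated. The estimator and
the condition on its main tuning constant are unchanged, while the inflation of the empirical
variance turns out to be unnecessary. The rates over anisotropic H\"older classes follow.
\end{abstract}

\noindent\textbf{Keywords}. Deconvolution, Goldenshluger--Lepski method, empirical Bernstein
inequality, wavelets.\\
\textbf{Primary subjects}. 62G08, 60E15.

\section{Introduction}

In regression with errors in variables, the data are $n$ independent pairs $(W_l,Y_l)$ with
$$Y_l=m(X_l)+\varepsilon_l,\qquad W_l=X_l+\delta_l,\qquad l=1,\dots,n.$$
The hidden covariate $X_l\in\R^d$ has density $f_X$, the measurement error $\delta_l$ has a known
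law $g$, and $\varepsilon_l$ has law $\mathcal N(0,s^2)$ with $s\ge0$. These three variables are
independent, and $m$ and $f_X$ are bounded. The target is $m(x)$ at a fixed point $x\in[0,1]^d$.

Deconvolution kernel estimators for this model go back to \cite{FanMasry} and \cite{FanTruong}, and
\cite{ComteTaupin} studied penalized projection estimators; \cite{Meister} surveys the subject.
\cite{CHPR} built a wavelet estimator whose anisotropic resolution level is selected by the method
of \cite{GL}, with a penalty involving the empirical variance. Their main result, Theorem~1 of that
paper, is an oracle inequality for the pointwise risk. Their rates of convergence are deduced from it.

The difficulty is that the penalty is random and the responses are unbounded. The original proof
first applies Bernstein's inequality with the true variance. It then shows that an inflated
empirical variance dominates the true one with high probability. This step conditions on the
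errors being bounded, applies Bernstein's inequality again, and uses the inequality of \cite{HRB}
for degenerate $U$-statistics. Finally the tails are integrated, and the exceptional event is
estimated separately. After truncation, one could instead invoke the empirical Bernstein bounds of
\cite{AMS} or \cite{MP}. These bounds also rest on two deviation inequalities, one for the mean and
one for the variance, and the exceptional event would remain. See \cite{KS} for a version with
unbounded variables, and \cite{BK} for a recent selection rule analysed on an event where the
estimated variance is large enough.

In this article we bypass the comparison of the two variances. Let $v$ be the mean square of $n$
centered variables with variance $\sigma^2$. Whatever the value of $v$,
\begin{equation}\label{key}
\sigma\sqrt v\ \ge\ \min(\sigma^2,v).
\end{equation}
Both terms of the minimum are averages of independent variables, with the same expectation. So the
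exponential of a deviation penalized by $\sqrt v$ is bounded by a sum of four products of
independent factors, and a single Taylor bound treats all four. The resulting exponential moment
controls the remainder of the oracle inequality directly. On the analytic side, Plancherel's
identity replaces the pointwise decay estimates for the deconvolved wavelet.

Several ingredients are borrowed. Expanding $\E\exp(\lambda\xi-\theta\lambda^2\xi^2)$, and
distinguishing cases according to the size of $v$, are standard devices for self-normalized sums;
see \cite{JSW} and, for related exponential bounds, \cite{FGL}. The passage between studentized and
self-normalized sums goes back to \cite{Efron}. \cite{RMT} recently derived empirical Bernstein
intervals for unbounded data from exponentials of this kind, choosing $\lambda$ from a pilot sample
or a grid. In our argument $\lambda$ appears only in the proof, so it can be one deterministic
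number depending on the unknown $\sigma$. The deterministic analysis of the selection rule is that
of \cite{GL} and \cite{CHPR}, and the derivation of the rates is the usual one. Our contribution
is the proof of Proposition~\ref{prop:main} through \eqref{key}, with constants that fit the
original penalty.

Section~\ref{sec:est} recalls the estimator, Section~\ref{sec:rates} states the results, and
Section~\ref{sec:proofs} proves them. The whole proof of the oracle inequality consists of
Section~\ref{sec:proof1}, Proposition~\ref{prop:main} and Lemmas~\ref{lem:gauss}
and~\ref{lem:norms}. The other proofs concern only the rates.

\paragraph{Notation}
Let $\N=\{0,1,\dots\}$. For $j\in\N^d$ and $k\in\Z^d$, write $S_j=j_1+\dots+j_d$,
$2^jy=(2^{j_l}y_l)_{l\le d}$ and $h_{j,k}(y)=2^{S_j/2}h(2^jy-k)$. The minimum $j\wedge j'$ and the
order $j\le j'$ are coordinatewise. The Fourier transform is
$\F(f)(u)=\int e^{-i\langle u,y\rangle}f(y)\,dy$. For a random variable $V$, put
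$\|V\|_{(q)}=(\E|V|^q)^{1/q}$. The integer part of $y$ is $\lfloor y\rfloor$, and
$y_+=\max(y,0)$. Throughout, $n\ge3$. Results of \cite{CHPR} are numbered as in the arXiv version
of January 2016.

\section{The estimation procedure}\label{sec:est}

The procedure is that of \cite{CHPR}. It estimates $p=mf_X$ and divides by an estimate of $f_X$.

\subsection{Approximation kernels and estimators of $p$}

The noise has independent coordinates, so that $\F(g)(u)=\prod_l\F(g_l)(u_l)$, and no $\F(g_l)$
vanishes. The real father wavelet $\varphi$ satisfies the following conditions.
\begin{itemize}
\item (A1) Its support lies in $[-A,A]$, for a positive integer $A$.
\item (A2) For some $N\ge1$, the kernel $\mathcal K(y,z)=\sum_{k\in\Z}\varphi(y-k)\varphi(z-k)$
satisfies $\int\mathcal K(y,z)(z-y)^\ell dz=\delta_{0\ell}$ for all $y$ and $\ell=0,\dots,N$.
\item (A3) It has $r\ge2$ continuous derivatives.
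\end{itemize}
Put $\varphi_{jk}(y)=\prod_l2^{j_l/2}\varphi(2^{j_l}y_l-k_l)$ and
\begin{equation}\label{D}
H_j(u)=\prod_{l=1}^d\frac{\overline{\F(\varphi)(u_l)}}{\F(g_l)(2^{j_l}u_l)},\qquad
\D_j\varphi=(2\pi)^{-d}\F(H_j).
\end{equation}
The function $\D_j\varphi$ is real, since $H_j(-u)=\overline{H_j(u)}$. The estimator of $p(x)$ at
level $j$ is
$$\hat p_j=\frac1n\sum_{l=1}^nY_lT_j(W_l),\qquad\text{where}\quad
T_j=\sum_{k\in\Z^d}\varphi_{jk}(x)\,(\D_j\varphi)_{j,k}.$$
We write $p_j=\E[\hat p_j]$, leaving the point $x$ implicit.

\subsection{The Goldenshluger--Lepski selection rule}

Let $\sigma_j^2$ be the variance of $Y_1T_j(W_1)$. Its unbiased estimator is
$$\hat\sigma_j^2=\frac1{n(n-1)}\sum_{l'<l}\big(Y_lT_j(W_l)-Y_{l'}T_j(W_{l'})\big)^2
=\frac1{n-1}\sum_{l=1}^n\big(Y_lT_j(W_l)-\hat p_j\big)^2.$$
Given tuning constants $\gamma>0$, $\tilde\gamma\ge0$ and $\epsilon\ge0$, define
$$c_j=16(2\|m\|_\infty+s)\|T_j\|_\infty,\qquad
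C_j=\big(\|m\|_\infty+s\sqrt{2\tilde\gamma\log n}\big)\|T_j\|_\infty,$$
$$\tilde\sigma_j^2=\hat\sigma_j^2+2C_j\hat\sigma_j\sqrt{\frac{2\tilde\gamma\log n}{n}}
+8\tilde\gamma C_j^2\frac{\log n}{n},\qquad
\Gamma_\gamma(j)=\tilde\sigma_j\sqrt{\frac{2\gamma(1+\epsilon)\log n}{n}}+\frac{c_j\gamma\log n}{n}.$$
The levels range over the set
$$J=\big\{j\in\N^d:\ 2^{S_j}\le\lfloor n/\log^2n\rfloor\big\},$$
which contains $0$ and is stable under $\wedge$. For $j,j'\in J$, let
$$\Gamma_\gamma(j,j')=\Gamma_\gamma(j)+\Gamma_\gamma(j\wedge j'),\qquad
\Gamma^*_\gamma(j)=\max_{j'\in J}\Gamma_\gamma(j,j'),$$
$$\hat R_j=\max_{j'\in J}\big\{|\hat p_{j\wedge j'}-\hat p_{j'}|-\Gamma_\gamma(j',j)\big\}_+
+\Gamma_\gamma^*(j).$$
The selected level $\hat j$ minimizes $\hat R_j$ over $J$, with ties broken in a fixed order.

\begin{Remark}
We have made two conventions explicit. The arXiv version of \cite{CHPR} does not write the range of
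$j'$, or of the oracle index $\eta$ below; its proof requires both to be $J$. It also omits the
factor $(2\pi)^{-d}$ in \eqref{D}. This factor is needed for the bias computation, but the proof
of Theorem~\ref{th:oracle} works with or without it.
\end{Remark}

\section{Rates of convergence}\label{sec:rates}

We assume that, for some $c_g>0$ and some $0\le\nu\le r-2$,
\begin{equation}\label{noise}
|\F(g_l)(u)|\ge c_g(1+|u|)^{-\nu},\qquad u\in\R,\quad l=1,\dots,d.
\end{equation}
The upper bounds on $\F(g_l)$ and on its derivative assumed in \cite{CHPR} will not be needed.

\subsection{Oracle inequality and rates for $p(\cdot)$}

The bias at a level $\eta\in J$ is measured by
$$B(\eta)=\max\Big(\max_{j'\in J}|p_{\eta\wedge j'}-p_{j'}|,\ |p_\eta-p(x)|\Big).$$

\begin{Th}\label{th:oracle}
For all $q\ge1$, $\gamma>0$, $\tilde\gamma\ge0$ and $\epsilon\ge0$,
$$\E\big[|\hat p_{\hat j}-p(x)|^q\big]\le
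R_1\min_{\eta\in J}\E\big[\{B(\eta)+\Gamma_\gamma^*(\eta)\}^q\big]+R_0(\log n)^d\,n^{q\nu-\gamma}.$$
Here $R_1=2^{q-1}3^q$, and $R_0$ depends only on $q,\gamma,d,\nu,\varphi,c_g,s$ and on upper bounds
for $\|m\|_\infty$ and $\|f_X\|_\infty$. In particular, the last term is $o(n^{-q})$ whenever
$\gamma>q(\nu+1)$.
\end{Th}

This contains Theorem~1 of \cite{CHPR}, which assumes in addition that $\epsilon>0$ and
$\tilde\gamma>2q(\nu+2)$. The choice $\tilde\gamma=\epsilon=0$ puts the plain empirical variance
in the penalty. Those authors recommend this in their simulations, along with smaller values of
$c_j$ and $\gamma$ that we do not justify here.

\begin{definition}
Let $\vec\beta\in(0,\infty)^d$, $L>0$ and $b_l=\lfloor\beta_l\rfloor$, and let $(e_l)$ be the
canonical basis of $\R^d$. The class $\Hol$ consists of the bounded functions $f$ such that
$$|\partial_l^{b_l}f(y+ze_l)-\partial_l^{b_l}f(y)|\le L|z|^{\beta_l-b_l},\qquad
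y\in\R^d,\ z\in\R,\ l=1,\dots,d.$$
\end{definition}

The condition is imposed on $\R^d$ because the bias bounds, here as in \cite{CHPR}, use it outside
the unit cube. With $1/\bar\beta=\sum_l1/\beta_l$, put
$$\rho_n=L^{\frac{2\nu+1}{2\bar\beta+2\nu+1}}
\Big(\frac{\log n}{n}\Big)^{\frac{\bar\beta}{2\bar\beta+2\nu+1}}.$$

\begin{Th}\label{th:p}
Let $q\ge1$ and $\gamma>q(\nu+1)$. Suppose that $\lfloor\beta_l\rfloor\le N$ for every $l$, which
holds for all $\vec\beta\in(0,1]^d$. Then, for $n\ge n_0$ and $p\in\Hol$,
$$\E\big[|\hat p_{\hat j}-p(x)|^q\big]\le R_2\,\rho_n^q.$$
The constant $R_2$ depends on the same quantities as $R_0$, and on
$\tilde\gamma,\epsilon,\vec\beta$. The threshold $n_0$ depends on these and on $L$.
\end{Th}

\subsection{Rates for $m(\cdot)$}

Suppose now that $f_X(x)\ge C_1>0$. Given an estimator $\hat f$ of $f_X(x)$, define
$$\hat m=\frac{\hat p_{\hat j}}{\max(\hat f,n^{-1/2})}.$$
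We ask that, for some constant $C_2$ and all large $n$,
\begin{equation}\label{fhat}
\|\hat f-f_X(x)\|_{(q)}\le C_2\rho_n\qquad\text{and}\qquad\P(\hat f<C_1/2)\le n^{-q}.
\end{equation}

\begin{Th}\label{th:m}
Under the assumptions of Theorem~\ref{th:p} and \eqref{fhat}, for all large $n$,
$$\E\big[|\hat m-m(x)|^q\big]\le R_3\,\rho_n^q,$$
where $R_3$ depends on the same quantities as $R_2$, and on $C_1,C_2$. If $f_X\in\Hol$, then
\eqref{fhat} holds for the estimator of Section~\ref{sec:est} computed with $Y_l\equiv1$, that is,
with $m\equiv1$ and $s=0$.
\end{Th}

\begin{Remark}
\cite{CHPR} take for $\hat f$ the estimator of \cite{ComteLacour}. The two bounds they quote for it
are $\P(|\hat f-f_X(x)|\ge C\rho_n)\le n^{-2q}$ and $|\hat f-f_X(x)|\le Cn$, and these imply
\eqref{fhat}. Their Theorem~3 is phrased with $m\in\Hol$, but its proof uses the smoothness of $p$
and of $f_X$. We have stated the hypotheses in the form in which they are used.
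\end{Remark}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that do not depend on $n$, $x$, $L$ or the levels. We set
$$t_n=\sqrt{\frac{2\gamma\log n}{n}},\qquad G(\eta)=B(\eta)+\Gamma_\gamma^*(\eta),\qquad
Z=\max_{j\in J}\big\{|\hat p_j-p_j|-\Gamma_\gamma(j)\big\}_+.$$

\subsection{Proofs of theorems}

\subsubsection{Proof of Theorem \ref{th:oracle}}\label{sec:proof1}

Fix $\eta\in J$. For $j,j'\in J$, the definition of $\hat R_j$ and the bound
$\Gamma_\gamma(j',j)\le\Gamma_\gamma^*(j')$ give
$$|\hat p_{j\wedge j'}-\hat p_{j'}|\le\hat R_j-\Gamma_\gamma^*(j)+\Gamma_\gamma^*(j').$$
Adding the same inequality with $j$ and $j'$ exchanged, we get
$|\hat p_j-\hat p_{j'}|\le\hat R_j+\hat R_{j'}$. Hence
$|\hat p_{\hat j}-\hat p_\eta|\le2\hat R_\eta$. Since $|\hat p_j-p_j|\le\Gamma_\gamma(j)+Z$ for
every $j\in J$, we also have $\hat R_\eta\le G(\eta)+2Z$ and $|\hat p_\eta-p(x)|\le G(\eta)+Z$.
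Therefore
\begin{equation}\label{path}
|\hat p_{\hat j}-p(x)|\le3G(\eta)+5Z.
\end{equation}

It remains to bound $\E[Z^q]$. Put $K_j=c_j/4$. Since $\tilde\sigma_j\ge\hat\sigma_j$,
$$\Gamma_\gamma(j)\ge t_n\hat\sigma_j+2K_jt_n^2.$$
Levels with $K_j=0$ have $\hat p_j=p_j=0$ and can be ignored. For the others,
Lemma~\ref{lem:gauss} allows us to apply Proposition~\ref{prop:main} with $K=K_j$ and $t=t_n$.
Bounding the maximum by a sum, we obtain
$$\E[Z^q]\le4q^q(1+t_n)^{2q}\exp\Big(-\frac{nt_n^2}{2(1+t_n)^2}\Big)
\sum_{j\in J}\Big(\frac{\sigma_j}{nt_n}+\frac{K_j}{n}\Big)^q.$$
As $(1+t)^{-2}\ge1-2t$, the exponential is at most $n^{-\gamma}\exp(nt_n^3)$, and the sequences
$t_n$ and $nt_n^3$ are bounded. By Lemma~\ref{lem:norms} and $2^{S_j}\le n$, we have
$\sigma_j\le Cn^{\nu+1/2}$ and $K_j\le Cn^{\nu+1}$. So each term of the sum is at most
$Cn^{q\nu}$, and there are at most $(1+\log_2n)^d$ terms. Thus
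\begin{equation}\label{Z}
\E[Z^q]\le C(\log n)^d\,n^{q\nu-\gamma}.
\end{equation}
The theorem follows from \eqref{path}, \eqref{Z} and $(y+z)^q\le2^{q-1}(y^q+z^q)$. \qed

\subsubsection{Proof of Theorem \ref{th:p}}

For large $n$, the ratio $L/\rho_n=(L^2n/\log n)^{\bar\beta/(2\bar\beta+2\nu+1)}$ exceeds $1$. Take
$\eta_l=\lceil\beta_l^{-1}\log_2(L/\rho_n)\rceil$. Then
$$L2^{-\eta_l\beta_l}\le\rho_n,\qquad
2^{S_\eta}\le2^d\Big(\frac{L^2n}{\log n}\Big)^{1/(2\bar\beta+2\nu+1)}.$$
The second bound shows that $\eta\in J$ for large $n$, and that
$t_n2^{(\nu+1/2)S_\eta}\le C\rho_n$. Propositions~\ref{prop:bias} and~\ref{prop:pen} now give, for
each fixed $k\ge1$,
\begin{equation}\label{G}
\|G(\eta)\|_{(k)}\le C\rho_n,
\end{equation}
with $C$ depending on $k$. We conclude by Theorem~\ref{th:oracle}, since $1/n=o(\rho_n)$. \qed

\subsubsection{Proof of Theorem \ref{th:m}}

Keep the same $\eta$, and let $n^{-1/2}\le C_1$. Put $D=\max(\hat f,n^{-1/2})$ and
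$E=\{\hat f<C_1/2\}$. We have $|D-f_X(x)|\le|\hat f-f_X(x)|$ and
$$\hat m-m(x)=\frac{\hat p_{\hat j}-p(x)+m(x)\big(f_X(x)-D\big)}{D}.$$
Outside $E$ we have $D\ge C_1/2$, so this part contributes at most $C\rho_n$ to
$\|\hat m-m(x)\|_{(q)}$, by Theorem~\ref{th:p} and \eqref{fhat}. On $E$ we have
$n^{-1/2}\le D\le f_X(x)$. By \eqref{path} and the Cauchy--Schwarz inequality, this part
contributes at most
$$\sqrt n\Big(3\|G(\eta)\|_{(2q)}\P(E)^{1/(2q)}+5\|Z\|_{(q)}
+\|m\|_\infty\|f_X\|_\infty\P(E)^{1/q}\Big)\le C(\rho_n+n^{-1/2}),$$
where we used \eqref{Z}, \eqref{G} and \eqref{fhat}. Since $n^{-1/2}=o(\rho_n)$, the first claim
follows.

When $Y_l\equiv1$ we have $p=f_X$, so the first bound in \eqref{fhat} is Theorem~\ref{th:p}. With
$G$ and $Z$ now referring to these data, \eqref{path} and Markov's inequality give
$$\P(\hat f<C_1/2)\le\P\big(3G(\eta)+5Z>C_1/2\big)\le C\big(\E[G(\eta)^k]+\E[Z^q]\big).$$
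By \eqref{Z} and \eqref{G}, this is $o(n^{-q})$ if $k$ is chosen large enough. \qed

\subsection{Auxiliary results}

\subsubsection{Propositions and their proofs}

The first proposition is an empirical Bernstein inequality in moment form.

\begin{Prop}\label{prop:main}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ centered variables with finite variance $\sigma^2$. Suppose
that, for some $K>0$,
\begin{equation}\label{mom}
\E\big[\xi_1^2e^{2|\xi_1|/K}\big]\le3\sigma^2.
\end{equation}
Let $\bar\xi=\frac1n\sum_l\xi_l$ and $\hat\sigma^2=\frac1{n-1}\sum_l(\xi_l-\bar\xi)^2$. Then, for
all $t>0$ and $q\ge1$,
$$\E\Big[\big\{|\bar\xi|-t\hat\sigma-2Kt^2\big\}_+^q\Big]\le
4q^q(1+t)^{2q}\Big(\frac{\sigma}{nt}+\frac Kn\Big)^q\exp\Big(-\frac{nt^2}{2(1+t)^2}\Big).$$
\end{Prop}

\begin{proof}
Set
$$v=\frac1n\sum_l\xi_l^2,\qquad a=\frac t{1+t},\qquad\lambda=\frac a{\sigma+Ka},\qquad w=\lambda K,$$
so that $0<w\le1$ and $\lambda\sigma=a(1-w)$.

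\emph{One observation.} For $z\in\R$ and $\theta\in\{0,1\}$,
$$e^{z-\theta z^2}\le1+z-\theta z^2+\tfrac12z^2e^{2|z|}.$$
Indeed, $y=z-\theta z^2$ satisfies $e^y\le1+y+\frac12y^2e^{y_+}$ by Taylor's formula. If $y>0$ then
$y\le z$, and if $y\le0$ then $|y|\le|z|(1+|z|)\le|z|e^{|z|}$. Next, convexity gives
$e^{2\lambda|\xi_1|}\le1-w+we^{2|\xi_1|/K}$, so
$\E[\xi_1^2e^{2\lambda|\xi_1|}]\le(1+2w)\sigma^2$ by \eqref{mom}. Taking $z=\pm\lambda\xi_1$, we get
\begin{equation}\label{one}
\E\exp\big(\pm\lambda\xi_1-\theta\lambda^2\xi_1^2\big)
\le\exp\big(\lambda^2\sigma^2(\tfrac12+w-\theta)\big).
\end{equation}

\emph{The whole sample.} By \eqref{key},
$a\sqrt v\ge\lambda\sigma\sqrt v\ge\lambda\min(\sigma^2,v)$. Hence
$$\exp\big(n\lambda(|\bar\xi|-a\sqrt v)\big)\le\sum_{\pm}\sum_{\theta\in\{0,1\}}
e^{-(1-\theta)n\lambda^2\sigma^2}\prod_{l=1}^n\exp\big(\pm\lambda\xi_l-\theta\lambda^2\xi_l^2\big).$$
By independence and \eqref{one}, each of the four terms has expectation at most
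$\exp(-n\lambda^2\sigma^2(\frac12-w))$. Moreover,
$$\lambda^2\sigma^2(\tfrac12-w)=a^2(1-w)^2(\tfrac12-w)
=a^2\big(\tfrac12-2w+w^2(\tfrac52-w)\big)\ge\tfrac12a^2-2\lambda Ka^2.$$
Therefore
\begin{equation}\label{exp}
\E\exp\big(n\lambda(|\bar\xi|-a\sqrt v-2Ka^2)\big)\le4e^{-na^2/2}.
\end{equation}

\emph{From $v$ to $\hat\sigma$.} Let $\Delta=|\bar\xi|-t\hat\sigma-2Kt^2$. Since
$v=\frac{n-1}n\hat\sigma^2+\bar\xi^2$, we have $\sqrt v\le\hat\sigma+|\bar\xi|$, and so
$$|\bar\xi|-a\sqrt v-2Ka^2\ge\frac{|\bar\xi|-t\hat\sigma-2Kat}{1+t}\ge\frac{\Delta}{1+t}.$$
Thus \eqref{exp} gives $\E[e^{h\Delta}]\le4e^{-na^2/2}$ with $h=n\lambda/(1+t)$. To finish, use
$\Delta_+^q\le(q/h)^qe^{h\Delta}$ and $1/h=(1+t)^2(\sigma+Ka)/(nt)$, together with $a\le t$.
\end{proof}

The next two propositions are used only for the rates.

\begin{Prop}\label{prop:bias}
If $p\in\Hol$ and $\lfloor\beta_l\rfloor\le N$ for every $l$, then
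$B(\eta)\le CL\sum_l2^{-\eta_l\beta_l}$ for all $\eta\in J$.
\end{Prop}

\begin{proof}
By independence,
$\E[Y_1e^{-i\langle u,2^jW_1-k\rangle}]=e^{i\langle u,k\rangle}\F(p)(2^ju)\F(g)(2^ju)$. The function
$H_j$ is integrable (see the proof of Lemma~\ref{lem:norms}) and $p\in L^1\cap L^2$. So the
theorems of Fubini and Plancherel give
$$\E\big[Y_1(\D_j\varphi)_{j,k}(W_1)\big]=(2\pi)^{-d}\int\F(p)\,\overline{\F(\varphi_{jk})}
=\int p\,\varphi_{jk}.$$
Hence $p_j=(P_{1,j_1}\cdots P_{d,j_d}\,p)(x)$, where $P_{l,a}$ acts on the $l$th variable through
the kernel $2^a\mathcal K(2^ay,2^az)$. Let $P_{l,\infty}$ be the identity, so that $p_j=p(x)$ for
$j=(\infty,\dots,\infty)$. Operators acting on different variables commute. Each has norm at most
$\kappa=\max(1,(2A+1)\|\varphi\|_\infty\|\varphi\|_1)$ for the supremum norm.

The kernel of $P_{l,a}$ vanishes for $|y-z|>2A2^{-a}$, and by (A2) it reproduces polynomials of
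degree at most $N$. Taylor's formula in the $l$th variable therefore gives
$$\|P_{l,a}p-p\|_\infty\le\kappa L(2A2^{-a})^{\beta_l}.$$
Let $j'\in J$ or $j'=(\infty,\dots,\infty)$, and pass from $j'$ to $\eta\wedge j'$ one coordinate
at a time. The $l$th step changes nothing if $j'_l\le\eta_l$. Otherwise it changes the value by at
most
$$\kappa^{d-1}\|P_{l,\eta_l}p-P_{l,j'_l}p\|_\infty\le2\kappa^dL(2A2^{-\eta_l})^{\beta_l}.$$
Summing over $l$ bounds both terms in $B(\eta)$.
\end{proof}

\begin{Prop}\label{prop:pen}
For each $k\ge1$ there is a constant $C$ such that
$\|\Gamma_\gamma^*(\eta)\|_{(k)}\le Ct_n2^{(\nu+1/2)S_\eta}$ for all $\eta\in J$.
\end{Prop}

\begin{proof}
We may assume that $k$ is an integer. Fix $j\in J$ and let $\xi_l=Y_lT_j(W_l)-p_j$. By
Lemma~\ref{lem:gauss}, $\E[\xi_1^{2h}]\le C\sigma_j^2c_j^{2h-2}$ for $1\le h\le k$. In the
expansion of $(\sum_l\xi_l^2)^k$, at most $Cn^h$ terms involve exactly $h$ distinct indices, and
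each of them has expectation at most $C\sigma_j^{2h}c_j^{2(k-h)}$. So
$\E[(\sum_l\xi_l^2)^k]\le C(n\sigma_j^2+c_j^2)^k$. As $\hat\sigma_j^2\le\frac2n\sum_l\xi_l^2$, it
follows that $\|\hat\sigma_j\|_{(k)}\le C(\sigma_j+c_j/\sqrt n)$.

Now $\tilde\sigma_j\le\hat\sigma_j+C_j\sqrt{8\tilde\gamma(\log n)/n}$, whence
$$\|\Gamma_\gamma(j)\|_{(k)}\le Ct_n\Big(\sigma_j+\|T_j\|_\infty\frac{\log n}{\sqrt n}\Big)
\le Ct_n2^{(\nu+1/2)S_j},$$
by Lemma~\ref{lem:norms} and $2^{S_j}\le n/\log^2n$. Finally,
$\Gamma_\gamma^*(\eta)\le2\sum_{j\le\eta}\Gamma_\gamma(j)$, and we sum a geometric series in each
coordinate.
\end{proof}

\subsubsection{Appendix}

\begin{lemma}\label{lem:gauss}
If $c_j>0$, then $\xi=Y_1T_j(W_1)-p_j$ satisfies \eqref{mom} with $K=c_j/4$.
\end{lemma}

\begin{proof}
Write $T=T_j(W_1)$, $Q=m(X_1)T-\E[m(X_1)T]$ and $\varepsilon_1=s\zeta$, with $\zeta$ standard normal
and independent of $(Q,T)$. Then $\xi=Q+sT\zeta$ and $\sigma_j^2=\E[Q^2]+s^2\E[T^2]$. Since
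$\max(1,|\zeta|)\le1+\zeta^2/4$,
$$\frac{2|\xi|}K\le\frac{8(2\|m\|_\infty+s|\zeta|)\|T_j\|_\infty}{c_j}\le\frac12+\frac{\zeta^2}8.$$
We have $\E[e^{\zeta^2/8}]=(4/3)^{1/2}$, $\E[\zeta e^{\zeta^2/8}]=0$ and
$\E[\zeta^2e^{\zeta^2/8}]=(4/3)^{3/2}$. Consequently
$$\E\big[\xi^2e^{2|\xi|/K}\big]\le e^{1/2}\,\E\big[(Q+sT\zeta)^2e^{\zeta^2/8}\big]
\le e^{1/2}(4/3)^{3/2}\sigma_j^2\le3\sigma_j^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:norms}
For all $j\in\N^d$, we have $\|T_j\|_\infty\le C2^{(\nu+1)S_j}$ and
$\sigma_j\le C2^{(\nu+1/2)S_j}$.
\end{lemma}

\begin{proof}
By (A1), (A3) and integration by parts, $|\F(\varphi)(u)|\le C(1+|u|)^{-r}$. With \eqref{noise} and
$r-\nu\ge2$, this gives
$$|H_j(u)|\le C2^{\nu S_j}\prod_{l=1}^d(1+|u_l|)^{-2}.$$
So $\|H_j\|_1$ and $\|H_j\|_2$ are at most $C2^{\nu S_j}$. The same bound then holds for
$\|\D_j\varphi\|_\infty$ and, by Plancherel's identity, for $\|\D_j\varphi\|_2$. The map
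$h\mapsto h_{j,k}$ preserves the $L^2$ norm and multiplies the supremum norm by $2^{S_j/2}$. At
most $(2A+1)^d$ of the coefficients $\varphi_{jk}(x)$ are nonzero, and each is at most
$2^{S_j/2}\|\varphi\|_\infty^d$ in absolute value. Hence
$$\|T_j\|_\infty\le C2^{(\nu+1)S_j},\qquad\|T_j\|_2\le C2^{(\nu+1/2)S_j}.$$
The density of $W_1$ is $f_X\star g$, which is bounded by $\|f_X\|_\infty$. Therefore
$$\sigma_j^2\le(\|m\|_\infty^2+s^2)\,\E[T_j(W_1)^2]
\le(\|m\|_\infty^2+s^2)\|f_X\|_\infty\|T_j\|_2^2.\qedhere$$
\end{proof}

\end{document}
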